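# Black-hole–neutron-star inspirals: the spin–tide sector of the multipolar effective-one-body model with precession and eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective-one-body (EOB) models of black-hole–neutron-star (BHNS) binaries include tides, spin precession and eccentricity, but the radiation due to the coupling of spin and tides is known only for circular orbits with aligned spins. In this paper we derive the leading, 6.5 post-Newtonian, effects of the coupling between the black-hole spin and the gravitoelectric and gravitomagnetic tides of the star, for any eccentricity, spin direction and mass ratio. We give the corresponding term of the EOB Hamiltonian, the spin-dependent source moments of every multipolar order, and a flux-balanced radiation reaction. We then obtain the secular changes of the energy, the angular momentum and the spin tilt in closed form, without expanding in eccentricity. The results reproduce the published circular phase and pass a test of Lorentz invariance at large eccentricity. A Hamiltonian with the spin–orbit coupling of binary black holes gives the gravitoelectric spin–tide binding energy the wrong sign. The work is analytical and concerns the inspiral only.

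## I. Introduction

A BHNS signal can carry three effects at once: the star is deformed, the black hole may spin about a tilted axis, and the orbit may be eccentric, as has been argued for GW200105 [1]. Gonzalez *et al.* [2] combined the three in the multipolar EOB model `TEOBResumS-Dalí`, with a merger and ringdown informed by numerical relativity (NR). Their inspiral takes its tidal sector from binary neutron stars and its spin and eccentricity sectors from binary black holes (BBH). They leave the joint effect of eccentricity, tides and spin as an open analytical problem.

Part of this problem has since been solved. Henry and Heffernan [3] and Henry [4] computed the tidal dynamics and radiation of eccentric binaries to relative 2.5 post-Newtonian (PN) order. Jain and Gamba [5] derived the noncircular tidal radiation reaction and modes of the EOB model. These works treat nonspinning bodies. Other recent models describe quasicircular BHNS mergers with higher modes [6], and eccentric precessing PN inspirals with matter effects [7].

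Spin and tides first couple at 6.5PN order. Abdelsalhin, Gualtieri and Pani [8] derived the Lagrangian at this order, and computed the phase for circular orbits with aligned spins (see also [9]). That phase is the one used in current studies [10]. Related work addresses conservative scattering [11] and dissipative tides [12]. Without tides, the secular evolution of eccentric tilted orbits goes back to Ryan [13] and to Gergely, Perjés and Vasúth [14], and the reaction torque on the spins is discussed in [15,16]. To our knowledge, the spin–tide radiation has not been computed for eccentric or for precessing orbits.

In this paper we compute it for orbits that are both. Section II states the approximation and the published results that we use. Section III presents the dynamics, the multipoles and the secular evolution; the main result is Eq. (20) with Table I. Section IV puts the results in EOB form, Sec. V validates them, and Sec. VI discusses their size. The appendices contain the intermediate steps.

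*Notation.* We set $G=c=M=1$, where $M$ is the total mass. Body 1 is the black hole, with mass $X_1$ and spin $\mathbf S=X_1\mathbf a$. Body 2 is the star, nonspinning as in [2]. We write $\nu=X_1X_2$ and $X_{12}=X_1-X_2$. The star has quadrupolar polarizabilities $\mu=\Lambda X_2^5$ (gravitoelectric) and $\sigma$ (gravitomagnetic), called $\lambda_2$ and $\sigma_2$ in [8]. We use

$$k=3\mu/X_2,\qquad s=\sigma/X_2,\qquad \kappa=X_1k ,\tag{1}$$

so that $\kappa$ is the usual $\kappa_2^{\rm T}$.

The separation is $\mathbf r=r\mathbf n$, with $u=1/r$ and $\mathbf v=\dot{\mathbf r}$. The energy $E$ and the orbital angular momentum $\mathbf L=L\mathbf z$ are per unit reduced mass. We define $p=\dot r$, $w=Lu$, $\boldsymbol\lambda=\mathbf z\times\mathbf n$, $D=d/dt$ and $a_z=|\mathbf a|\cos\theta$. Angle brackets on indices denote the symmetric trace-free (STF) part. For an STF tensor $B$ we write $(v\times B)_{ij}=\epsilon_{kl(i}v_kB_{j)l}$.

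## II. Post-Newtonian methods

### A. Approximation

The tides are adiabatic and quadrupolar, and horizon absorption is neglected. We work to first order in the spin and to first order in $(\mu,\sigma)$, and we keep their products.

If $\mathbf S$ is counted as $O(c^0)$, it first enters the dynamics and the fluxes at relative order $c^{-2}$. Spin-independent corrections of order $c^{-2}$ or higher, tails included, therefore do not mix with the terms computed here. They are known [3–5], they simply add, and we omit them.

### B. Lagrangian

Let $\mathbf y=\mathbf y_2-\mathbf y_1$ be the harmonic separation with the covariant spin condition. In this subsection $u$ and $\mathbf v$ refer to $\mathbf y$. The relevant terms of Eqs. (7)–(9), (11) and (13) of [8] are

$$\begin{aligned}\mathscr L={}&\nu\left[\tfrac12v^2+u-2u^3\,\mathbf a\cdot(\mathbf y\times\mathbf v)+\tfrac12X_2\,\mathbf a\cdot(\mathbf v\times\dot{\mathbf v})\right]\\&+\tfrac12M_{ij}G_{ij}+\tfrac13\mathcal S_{ij}H_{ij}-\frac{M_{ij}M_{ij}}{4\mu}-\frac{\mathcal S_{ij}\mathcal S_{ij}}{6\sigma}.\end{aligned}\tag{2}$$

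Here $M_{ij}$ and $\mathcal S_{ij}$ are the mass and current quadrupoles of the star. With $T_{ij}=a_k\partial_{ijk}u$, the tidal fields are

$$G_{ij}=X_1\left[\partial_{ij}u-2(v\times T)_{ij}\right],\qquad H_{ij}=-X_1\left[4(v\times\partial\partial u)_{ij}+2T_{ij}\right].\tag{3}$$

Varying the quadrupoles gives $M_{ij}=\mu G_{ij}$ and $\mathcal S_{ij}=\sigma H_{ij}$.

### C. Wave generation and radiation reaction

An STF tensor of rank $\ell$ is determined by its contraction with $\ell$ copies of an arbitrary complex null vector $\boldsymbol\xi$. Up to a spin-independent term of order $c^{-2}$, the 1PN mass moments and the Newtonian current moments are [17]

$$\begin{aligned}I(\boldsymbol\xi)&=\int\!d^3x\,(\boldsymbol\xi\cdot\mathbf x)^\ell\,\Sigma-\frac{4(2\ell+1)}{(\ell+1)(2\ell+3)}\,D\!\int\!d^3x\;\mathbf f\cdot\boldsymbol\Sigma,\\ J(\boldsymbol\xi)&=\int\!d^3x\,(\boldsymbol\xi\cdot\mathbf x)^{\ell-1}(\boldsymbol\xi\times\mathbf x)\cdot\boldsymbol\Sigma ,\end{aligned}\tag{4}$$

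where $\mathbf f=\mathbf x(\boldsymbol\xi\cdot\mathbf x)^\ell-\frac{\ell}{2\ell+1}|\mathbf x|^2\boldsymbol\xi\,(\boldsymbol\xi\cdot\mathbf x)^{\ell-1}$. The sources $\Sigma$ and $\boldsymbol\Sigma$ are the active mass density and the momentum density. As usual, compact bodies are represented by their multipolar skeletons [18].

The spin-dependent parts of the fluxes are contained in [19]

$$\begin{aligned}\mathcal F_E&=\tfrac15I^{(3)}_{ij}I^{(3)}_{ij}+\tfrac{16}{45}J^{(3)}_{ij}J^{(3)}_{ij},\\ \mathcal F_i&=\epsilon_{ijk}\left[\tfrac25I^{(2)}_{jl}I^{(3)}_{kl}+\tfrac{32}{45}J^{(2)}_{jl}J^{(3)}_{kl}\right].\end{aligned}\tag{5}$$

Blanchet [20] showed that the 1PN reaction force balances the 1PN fluxes up to total time derivatives. We also use the current-type part of his reaction potential,

$$V_i^{\rm reac}=-\tfrac4{45}\epsilon_{ijk}x_jx_lJ^{(5)}_{kl},\qquad g_{0i}=-4V_i .\tag{6}$$

## III. Results

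### A. Dynamics

We eliminate the quadrupoles from Eq. (2). By Appendix A, its second line becomes

$$\nu\left[\tfrac12\kappa u^6-X_1(3k+24s)u^8\,\mathbf a\cdot(\mathbf y\times\mathbf v)\right].$$

We then make the Newton–Wigner shift

$$\mathbf y=\mathbf r+\tfrac12X_2\,\mathbf a\times\mathbf v .\tag{7}$$

Up to a total derivative, it adds $-\frac12\nu X_2(\mathbf a\times\mathbf v)\cdot[\dot{\mathbf v}+(u^3+3\kappa u^8)\mathbf r]$ to the Lagrangian. The acceleration cancels, and the Legendre transform gives

$$H=\tfrac12p^2+\tfrac12L^2u^2-u-\tfrac12\kappa u^6+g\,\mathbf a\cdot\mathbf L,\qquad g=g_3u^3+g_8u^8,\tag{8}$$

$$g_3=\tfrac12(3+X_1),\qquad g_8=\tfrac32(1+X_1)\kappa+24X_1s .\tag{9}$$

The precession equations are

$$\dot{\mathbf L}=g\,\mathbf a\times\mathbf L,\qquad\dot{\mathbf a}=X_2\,g\,\mathbf L\times\mathbf a .\tag{10}$$

Thus $E$, $L$, $\theta$ and $\mathbf J=\nu\mathbf L+\mathbf S$ are conserved. Both $\mathbf L$ and $\mathbf a$ precess about $\mathbf J$ at the rate $g|\mathbf J|/X_1$.

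We label the eccentricity by

$$\zeta=1+2EL^2,$$

which equals $e^2$ on a Kepler orbit, and we set $\gamma_n=a_zg_n$. The integration rule of Appendix B gives the radial action

$$\begin{aligned}I_r={}&\frac1{\sqrt{-2E}}-L-\frac{\gamma_3}{L^2}+\frac{\kappa}{2L^9}\left(1+3\zeta+\tfrac38\zeta^2\right)\\&-\frac1{L^{12}}\left[\gamma_8\left(1+\tfrac{15}2\zeta+\tfrac{45}8\zeta^2+\tfrac5{16}\zeta^3\right)+\kappa\gamma_3\left(\tfrac{21}2+\tfrac{105}4\zeta+\tfrac{105}{16}\zeta^2\right)\right].\end{aligned}\tag{11}$$

The radial period is $T_r=2\pi\,\partial I_r/\partial E$.

### B. Gravitational waves

The intrinsic currents of the two bodies are

$$\mathbf j_1=\tfrac12\nabla\times(\mathbf S\,\delta_1),\qquad j_2^i=\tfrac13\epsilon_{ijk}\mathcal S_{jl}\partial_{kl}\delta_2,$$

with $\delta_A=\delta^3(\mathbf x-\mathbf y_A)$. A current carried with velocity $\mathbf v_A$ adds $4\mathbf v_A\cdot\mathbf j_A$ to $\Sigma$. The terms we need are therefore

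$$\Sigma=\sum_A\left(X_A\delta_A+4\mathbf v_A\cdot\mathbf j_A\right)+\tfrac12M_{ij}\partial_{ij}\delta_2 .$$

We integrate by parts in Eq. (4), using $\nabla\times\mathbf f=\frac{\ell(2\ell+3)}{2\ell+1}(\boldsymbol\xi\cdot\mathbf x)^{\ell-1}\boldsymbol\xi\times\mathbf x$. The contribution of $\mathbf j_2$ follows from that of $\mathbf j_1$ by replacing $S_i$ with $\frac23\mathcal S_{ij}\,\partial/\partial y_j$. With $\xi_A=\boldsymbol\xi\cdot\mathbf y_A$, we find for every $\ell$

$$\begin{aligned}I(\boldsymbol\xi)={}&X_1\xi_1^\ell+X_2\xi_2^\ell+\tfrac12\ell(\ell-1)\xi_2^{\ell-2}M_{\xi\xi}\\&+2\ell\left\{\xi_1^{\ell-1}\boldsymbol\xi\cdot(\mathbf v_1\times\mathbf S)-\frac{D\left[\xi_1^{\ell-1}\boldsymbol\xi\cdot(\mathbf y_1\times\mathbf S)\right]}{\ell+1}\right\}\\&+\tfrac43\ell(\ell-1)\left\{\xi_2^{\ell-2}(v_2\times\mathcal S)_{\xi\xi}-\frac{D\left[\xi_2^{\ell-2}(y_2\times\mathcal S)_{\xi\xi}\right]}{\ell+1}\right\},\\ J^{\rm spin}(\boldsymbol\xi)={}&\tfrac12(\ell+1)\xi_1^{\ell-1}\boldsymbol\xi\cdot\mathbf S+\tfrac13(\ell^2-1)\xi_2^{\ell-2}\mathcal S_{\xi\xi}.\end{aligned}\tag{12}$$

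Only the part $-2\sigma X_1T_{ij}$ of $\mathcal S_{ij}$ is retained here. Setting the mass dipole to zero gives

$$\mathbf y_1=-X_2\mathbf y+\nu\,\mathbf v\times\mathbf a,\qquad\mathbf y_2=X_1\mathbf y+\nu\,\mathbf v\times\mathbf a .\tag{13}$$

Equations (7), (12) and (13) express every moment in canonical variables. Their $\ell$th time derivatives along the flow of $H$ give the leading instantaneous spin–tide term of each radiative multipole.

The quadrupoles reduce to a compact form. Define

$$R_{ij}=n^{\langle i}(\mathbf a\times\mathbf n)^{j\rangle},\qquad O_{ij}=n^{\langle i}n^jL^{k\rangle}a_k,$$

$$\alpha=(3-X_1)k+32X_1s,\qquad\beta=-(3+X_1)k-32X_1s .$$

Appendix A shows that

$$\begin{aligned}I_{ij}/\nu={}&(r^2+ku^3)n^{\langle i}n^{j\rangle}-\tfrac16D\left[(X_2r^2+2\alpha u^3)R_{ij}\right]-\tfrac32X_2a^{\langle i}L^{j\rangle}+\tfrac52\beta u^5O_{ij},\\ J_{ij}/\nu={}&\left[X_{12}+(\tfrac32\kappa+12s)u^5\right]r^{\langle i}L^{j\rangle}-\tfrac32r^{\langle i}a^{j\rangle}-2sT_{ij}.\end{aligned}\tag{14}$$

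We project on the co-precessing frame. This frame rotates with angular velocity $g\mathbf a_\perp$, where $\mathbf a_\perp=\mathbf a-a_z\mathbf z$, and in it the orbital phase obeys $\dot\varphi=Lu^2+a_zg$. With $\mathbf m=e^{i\varphi}(\mathbf n+i\boldsymbol\lambda)$, we define the components $B_2=B_{mm}$, $B_1=B_{mz}$ and $B_0=-3B_{zz}$. They satisfy

$$B_{ij}B_{ij}=\tfrac12|B_2|^2+2|B_1|^2+\tfrac16B_0^2 .\tag{15}$$

We also introduce

$$(P,U,V)=(r^2,u^3,u^5),\quad(A,Q,N)=(P,U,V)\,e^{2i\varphi},\quad(C,W)=(r,u^4)\,e^{i\varphi}.$$

The components that are present for aligned spin are

$$\begin{aligned}Z\equiv I_2/\nu&=A+kQ-\tfrac i6a_zD(X_2A+2\alpha Q)+\tfrac56\beta a_zLN,\\ Y\equiv I_0/\nu&=P+kU+\tfrac32\beta a_zLV+3X_2a_zL,\\ K\equiv2J_1/\nu&=(X_{12}L-\tfrac32a_z)C+\left[\tfrac32\kappa L+12s(L-a_z)\right]W .\end{aligned}\tag{16}$$

With $a_+=\mathbf a\cdot\mathbf m$ and $a_-=\bar a_+$, the remaining ones are

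$$\begin{aligned}I_1/\nu&=a_+b_0+a_-b_2,\\ b_0&=-\tfrac i{24}D(X_2P+2\alpha U)+\tfrac14\beta LV-\tfrac34X_2L,\\ b_2&=\tfrac i{24}D(X_2A+2\alpha Q)+\tfrac5{12}\beta LN,\\ J_2/\nu&=-a_+(\tfrac32C-3sW)+15s\,a_-u^4e^{3i\varphi},\\ J_0/\nu&=-{\rm Re}\left[a_-(\tfrac32C-18sW)\right].\end{aligned}\tag{17}$$

The components (17) break the reflection symmetry about the orbital plane, so they are absent from aligned-spin moments.

Up to normalization and complex conjugation, $\ddot Z$, $\ddot K$ and $\ddot Y$ are the reflection-symmetric parts of the $(2,2)$, $(2,1)$ and $(2,0)$ modes. The Newtonian term of the dominant mode is $\ddot Z=2(p^2-w^2-u+2ipw)e^{2i\varphi}$. The derivatives listed in Appendix B give the spin–tide terms

$$\begin{aligned}\frac{\ddot Z_{\rm ST}}{a_zu^6e^{2i\varphi}}={}&kw\left[(45-65X_1)p^2-\tfrac52(3-7X_1)w^2-(16+12X_1-16X_1^2)u\right]\\&+ikp\left[20(3-X_1)p^2-(45-55X_1)w^2+(15-39X_1-8X_1^2)u\right]\\&+16X_1s\left[w(30p^2-5w^2+\tfrac{55}3u)+ip(40p^2-30w^2+16u)\right],\end{aligned}\tag{18}$$

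$$\ddot Y_{\rm ST}=a_zu^6w\left[\tfrac{15}2\beta(6p^2-w^2+u)+(16g_8-9kg_3)u\right].\tag{19}$$

### C. Secular evolution

Let $\hat a=a_z/L^3$, $\hat k=k/L^{10}$ and $\hat s=s/L^{10}$. Over one radial period, radiation reaction changes the constants of motion by

$$\boxed{\begin{aligned}\Delta E&=-\frac{\pi\nu}{5L^7}\,\mathcal E,&\mathcal E&=\mathcal E_0+\hat a\,\mathcal E_a+\hat k\,\mathcal E_k+\hat a\hat k\,\mathcal E_{ak}+\hat a\hat s\,\mathcal E_{as},\\ \Delta L&=-\frac{2\pi\nu}{5L^4}\,\mathcal L,&\mathcal L&=\mathcal L_0+\hat a\,\mathcal L_a+\hat k\,\mathcal L_k+\hat a\hat k\,\mathcal L_{ak}+\hat a\hat s\,\mathcal L_{as},\\ \Delta\theta&=\frac{\pi\nu|\mathbf a|\sin\theta}{5L^8}\,\mathcal T,&\mathcal T&=\mathcal T_0+\hat k\,\mathcal T_k+\hat s\,\mathcal T_s .\end{aligned}}\tag{20}$$

The coefficients are the polynomials in $\zeta$ and $X_1$ of Table I. They are exact in $\zeta$, from circular to marginally bound orbits.

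The last line is also averaged over the angle between the periastron and $\mathbf a_\perp$. This angle circulates at 1PN order, much faster than the orbit decays. Dividing Eq. (20) by $T_r$ gives a closed system of equations for $(E,L,\theta)$.

**Table I.** Polynomials of Eq. (20). Each is the sum of its rows, multiplied by the factors shown. Note the minus signs in the first column. The six starred polynomials are the spin–tide terms.

| Polynomial | Factor | Coefficients of $\zeta^0,\zeta^1,\zeta^2,\dots$ |
|---|---|---|
| $\mathcal E_0$ | 1 | 64, 584/3, 74/3 |
| $-\mathcal E_a$ | 1 | 1976, 5096, 1569, 32 |
| | $X_1$ | 728, 2224, 921, 33 |
| $\mathcal E_k$ | 1 | 128, 3376, 13476, 12550, 10355/4, 225/4 |
| | $X_1$ | 5480/3, 50896/3, 30478, 38920/3, 47495/48 |
| $-\mathcal E_{ak}$ ★ | 1 | 47728/3, 229520, 713160, 635740, 1256955/8, 55629/8, −875/32 |
| | $X_1$ | 457052/3, 1212912, 2369088, 5910401/4, 9794295/32, 610533/32, 23975/128 |
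| | $X_1^2$ | 56516, 478324, 991881, 2561097/4, 3951255/32, 39501/8 |
| $-\mathcal E_{as}$ ★ | 1 | 64/3, 1856, 18264, 42672, 55335/2, 8715/2, 1225/16 |
| | $X_1$ | 117632, 1585728, 4647072, 3937136, 929145, 77763/2, −175 |
| $\mathcal L_0$ | 1 | 32, 28 |
| $-\mathcal L_a$ | 1 | 540, 1852/3, 193/3 |
| | $X_1$ | 644/3, 932/3, 104/3 |
| $\mathcal L_k$ | 1 | 64, 936, 1830, 635, 165/8 |
| | $X_1$ | 652, 3918, 7755/2, 2645/4, 15/2 |
| $-\mathcal L_{ak}$ ★ | 1 | 15656/3, 46324, 79779, 65275/2, 4795/2 |
| | $X_1$ | 129050/3, 703343/3, 1134491/4, 559855/6, 362515/48, 4995/64 |
| | $X_1^2$ | 49574/3, 294967/3, 522217/4, 554335/12, 86095/24, 45/2 |
| $-\mathcal L_{as}$ ★ | 1 | 32/3, 432, 2184, 2380, 2205/4, 105/8 |
| | $X_1$ | 43968, 418336, 794616, 379900, 38810, 330 |
| $\mathcal T_0$ | 1 | 394/3, 1220/3, 899/12 |
| | $X_1$ | 94/3, 292/3, 241/12 |
| $\mathcal T_k$ ★ | 1 | 1424/3, 10886, 38661, 32550, 98245/16, 7875/64 |
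| | $X_1$ | 3621, 98656/3, 118499/2, 1291225/48, 1027615/384, 405/16 |
| | $X_1^2$ | 2689/3, 24992/3, 30151/2, 319355/48, 228665/384, 15/4 |
| $\mathcal T_s$ ★ | 1 | 32/3, 432, 2184, 2380, 2205/4, 105/8 |
| | $X_1$ | 4352, 94304, 319224, 258500, 94685/2, 930 |

To derive Eq. (20), we measure $r$ in units of $L^2$ and $t$ in units of $L^3$. This sets $L=1$ and replaces $(a_z,k,s)$ by their hatted values. We drop the hats in the derivation. For two functions with the same dependence on $\varphi$, define

$$(F,F')_n=\frac1{2\pi}\oint{\rm Re}\left[\bar F\,(-iD)^nF'\right]dt .\tag{21}$$

The integral runs over one radial period. Integration by parts shows that this form is symmetric and that $-iD$ can be moved from one argument to the other. Equation (16) then gives

$$\begin{aligned}(Z,Z)_n={}&(A,A)_n+2k(A,Q)_n\\&+\tfrac13a_z\left[X_2(A,A)_{n+1}+(X_2k+2\alpha)(A,Q)_{n+1}+5\beta(A,N)_n\right],\\(Y,Y)_6={}&(P,P)_6+2k(P,U)_6+3a_z\beta(P,V)_6 .\end{aligned}\tag{22}$$

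The part of $(K,K)_n$ that is linear in the spin is $-3a_z\mathcal K_n$, where

$$\mathcal K_n=X_{12}(C,C)_n+(\tfrac32\kappa+12s+8X_{12}s)(C,W)_n .\tag{23}$$

The components (17) enter $\mathcal F_E$ and $\mathcal F_z$ only quadratically. The averaged reaction torque along $\mathbf z$ is also quadratic in the spin (Appendix C), so $\mathcal F_z$ drains $\nu L$ alone. We use Eqs. (5) and (15), together with $\epsilon_{zjk}B_{jl}B'_{kl}={\rm Im}(\frac12\bar B_2B_2'+\bar B_1B_1')$, and obtain

$$\mathcal E=(Z,Z)_6+\tfrac13(Y,Y)_6-\tfrac{16}3a_z\mathcal K_6,\qquad\mathcal L=(Z,Z)_5-\tfrac83a_z\mathcal K_5 .\tag{24}$$

The tilt changes through the in-plane flux and through the reaction torque on the spin. Appendix C computes both and gives

$$\begin{aligned}\mathcal T={}&\frac1{2\pi}\oint g\,\Theta\,dt+\tfrac16X_2\left[(A,A)_6+(P,P)_6\right]+\tfrac16(X_2k+2\alpha)\left[(A,Q)_6+(P,U)_6\right]\\&-\tfrac53\beta(A,N)_5+\tfrac83\mathcal K_5+\tfrac{10}3X_2(C,C)_5 ,\end{aligned}\tag{25}$$

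$$\Theta=\sum_{F=Y,Z}{\rm Re}\left[2\bar FF^{(4)}-2\dot{\bar F}F^{(3)}+|\ddot F|^2\right].\tag{26}$$

Equations (25) and (26) are evaluated at zero spin. All the integrals are computed in Appendix B and listed in Table II. Substituting them in Eqs. (22)–(25) yields Table I.

## IV. Effective-one-body model

### A. Hamiltonian and precession

The effective Hamiltonian of `TEOBResumS` contains the term $-\kappa u^6$ in its radial potential. With a single spin, its spin–orbit term is $(X_1G_S+X_2G_{S_*})\,\mathbf a\cdot\mathbf L$, where the BBH functions start as $G_S=2u^3$ and $G_{S_*}=\frac32u^3$. At our order these terms reproduce Eq. (8) with $g_8=0$. The conservative model is therefore completed by

$$\delta\hat H_{\rm eff}=\left[\tfrac32(1+X_1)\kappa+24X_1s\right]u^8\,\mathbf a\cdot\mathbf L ,\tag{27}$$

together with the $g_8$ terms of Eq. (10).

The EOB variables differ from ours by a spin-independent transformation of order $c^{-2}$, plus higher orders. This does not affect the spin–tide terms, so Eqs. (12)–(19) hold in EOB variables. They give the total PN coefficients. Any spin–tide cross terms that a chosen factorization already generates must be subtracted before these are added.

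### B. Radiation reaction

A reaction force for eccentric precessing orbits is obtained by adding to $\nu H$ the term

$$H_{\rm rr}=\tfrac15I_{ij}\,I^{(5)}_{ij}(t)+\tfrac{16}{45}J_{ij}\,J^{(5)}_{ij}(t).\tag{28}$$

This is the standard Burke–Thorne form, now with the moments (14). The fifth derivatives are held fixed in the Poisson brackets and are then evaluated along the conservative motion.

Since $\{I_{ij},\nu H\}=\dot I_{ij}$, the energy changes at the rate $-\frac15\dot I_{ij}I^{(5)}_{ij}-\frac{16}{45}\dot J_{ij}J^{(5)}_{ij}$. Since $\mathbf J$ generates rotations, it changes at the rate $-\epsilon_{ijk}[\frac25I_{jl}I^{(5)}_{kl}+\frac{32}{45}J_{jl}J^{(5)}_{kl}]$. Two integrations by parts turn these rates into $-\mathcal F_E$ and $-\mathcal F_i$. The force thus balances the energy and all three components of the angular momentum, up to Schott terms.

## V. Validation

### A. Circular phasing

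Consider circular aligned-spin orbits with frequency $\Omega=x^{3/2}$. Hamilton's equations give

$$\begin{aligned}rx&=1+\kappa x^5-\tfrac13\gamma_3x^{3/2}+(\tfrac73\kappa\gamma_3-2\gamma_8)x^{13/2},\\E&=-\tfrac12x\left[1-3\kappa x^5+\tfrac43\gamma_3x^{3/2}+8(\gamma_8-\kappa\gamma_3)x^{13/2}\right].\end{aligned}\tag{29}$$

Inserting this orbit in Eq. (16), we find

$$\begin{aligned}\frac{5\mathcal F_E}{32\nu^2x^5}={}&1-\left(\tfrac54+\tfrac32X_1\right)a_zx^{3/2}+(2+4X_1)kx^5\\&+a_z\left[k\left(\tfrac23-\tfrac{107}{24}X_1-\tfrac{38}3X_1^2\right)-s\left(\tfrac13+204X_1\right)\right]x^{13/2}.\end{aligned}\tag{30}$$

In the stationary-phase approximation, a relative correction $x^n$ to $E'(x)/\mathcal F_E$ enters the phase with weight $40/[(2n-5)(2n-8)]$. The spin–tide phase is therefore

$$\Psi_{\rm ST}=\frac{3a_zx^4}{128\nu}\left[k\left(-\tfrac{1105}{24}+\tfrac{27}8X_2+27X_2^2\right)+s\left(\tfrac{4933}3-1644X_2\right)\right].\tag{31}$$

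With $a_z=X_1\chi_1$, the bracket times $a_z$ equals

$$\chi_1\mu\left(\frac{593}4-\frac{1105}{8X_2}+\frac{567}8X_2-81X_2^2\right)+\chi_1\sigma\left(-\frac{9865}3+\frac{4933}{3X_2}+1644X_2\right).$$

These are exactly the companion-spin terms in Eqs. (19) and (20) of [8].

### B. Persistence of circular orbits

For $L=1$, circular orbits have

$$\zeta=-\kappa+2\gamma_3+2\gamma_8+18\kappa\gamma_3,\qquad\Omega=1+6\kappa-5\gamma_3-15\gamma_8-135\kappa\gamma_3 .$$

They remain circular if $\Delta E=\Omega\,\Delta L$, that is, if $\mathcal E=2\Omega\mathcal L$. Using Table I, both sides have the same spin–tide part,

$$-a_zk\left(\tfrac{17344}3+\tfrac{261872}3X_1+35040X_1^2\right)-a_zs\left(\tfrac{64}3+108288X_1\right).$$

### C. Eccentric limits

Without spin, the tidal part of ${\rm Im}(\ddot{\bar Z}Z^{(3)})$ at $L=1$ is

$$4ku^7\left(120p^4-180u^2p^2-39up^2+15u^4+18u^3-17u^2\right)+48\kappa u^8\left(u^2+2u-3p^2\right).$$

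This reproduces the leading azimuthal force in Eq. (4.24) of [5].

Without tides and for $X_1=1$, Table I gives $\mathcal T_0/10=\frac{244}{15}+\frac{252}5\zeta+\frac{19}2\zeta^2$. This is Eq. (15a) of Ryan [13], averaged over the periastron direction. His orbital elements satisfy $1-e^2=(1-\zeta)(1+4\hat a)$, with semimajor axis $(1+2\hat a)/(-2E)$. With this conversion, $\mathcal E_a$ and $\mathcal L_a$ reproduce his Eqs. (14a) and (14c).

### D. Lorentz invariance

The highest powers of $\zeta$ describe nearly straight motion, and they provide a test of the spin–tide terms far from circularity. At order $G^3$, the radiated four-momentum is $\nu^2$ times a function of the velocities, the covariant impact parameter $b$, and $(\mathbf a,k,s)$. At fixed values of these quantities, the energy radiated in the rest frame of the black hole, divided by $\nu^2$, cannot depend on $X_2$.

This energy differs from the center-of-mass one by $X_2\,\mathbf v\cdot\mathbf P_{\rm rad}$. The spin-dependent momentum flux is $\frac{16}{45}\epsilon_{ijk}I^{(3)}_{jl}J^{(3)}_{kl}$ [19], so that

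$$\mathbf v\cdot\dot{\mathbf P}_{\rm rad}=\tfrac4{45}\nu^2a_z\,{\rm Re}\left[(w+ip)e^{-i\varphi}\left(Y^{(3)}F^{(3)}+Z^{(3)}\bar F^{(3)}\right)\right],\qquad F=\tfrac32C+12sW .$$

In the normalization of $\mathcal E$, the leading tidal part of its integral is $\hat a\,\zeta^6(\frac{1225}{128}\hat k+175\hat s)$.

Equation (7) also gives $L=bv+\frac12X_2a_zv^2$. Expressing $L$ through $b$ multiplies the term $\frac{225}4\hat k\zeta^5$ of $\mathcal E$ by $1-\frac72X_2\hat a\zeta$.

Invariance therefore requires the coefficients of $X_2\zeta^6$ in $\mathcal E_{ak}$ and $\mathcal E_{as}$ to be

$$\frac{1575}8-\frac{1225}{128}=\frac{23975}{128}\qquad\text{and}\qquad-175 .$$

Both agree with Table I.

## VI. BHNS parameter space

### A. Quasicircular orbits

By Eqs. (9) and (29), the spin–tide binding energy is

$$E_{\rm ST}=-4X_1(\kappa+24s)\,a_zx^{15/2}.$$

With the BBH spin–orbit coupling one would find $+2(3+X_1)\kappa\,a_zx^{15/2}$ instead. Its sign is opposite to that of the correct gravitoelectric term for every mass ratio. The precession coefficient is

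$$g=g_3x^3-3(\kappa-8X_1s)x^8 ,$$

and omitting Eq. (27) overestimates its gravitoelectric part by the factor $g_3$, which lies between $3/2$ and $2$. The tilt drifts at the rate

$$\dot\theta=\frac{\nu|\mathbf a|\sin\theta}{15}\,x^{11/2}\left\{197+47X_1+\left[k(712+192X_1+94X_1^2)+s(16+6528X_1)\right]x^5\right\}.$$

Gonzalez *et al.* identify large $\Lambda$, mass ratios up to 2 and large aligned spins as the region most in need of further study. As an example, take $X_1=2/3$, $\Lambda=4000$, $\chi_1=0.75$ and $\sigma=0$. At $x=0.1$, Eq. (31) gives $\Psi_{\rm ST}\simeq-0.03$ rad. Dropping $g_8$ while keeping the moments would shift this value by a further $-0.09$ rad. The phase is small, but the error from the missing Hamiltonian term is almost three times the effect itself.

### B. Eccentric and precessing orbits

Table I fixes the signs of the new terms for all $0\le\zeta\le1$ and $0\le X_1\le1$. Every coefficient of $\mathcal T_k$ and $\mathcal T_s$ is positive. Every coefficient of $\mathcal E_{ak}$, $\mathcal E_{as}$, $\mathcal L_{ak}$ and $\mathcal L_{as}$ is negative, except two coefficients of $\zeta^6$ that are smaller in size than the constant terms of their rows.

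At fixed $E$ and $L$, gravitoelectric tides therefore always speed up the drift toward anti-alignment. A prograde spin always reduces the gravitoelectric tidal losses, and a retrograde spin increases them.

For $X_1=2/3$ and $\zeta=1$ we have $\mathcal E_{ak}/\mathcal E_k\simeq-87$. Take $\chi_1=0.75$ and $L^2=30$, which corresponds to a Newtonian periastron of $15M$. The spin–tide term then lowers the leading tidal energy loss per passage by about 26%.

## VII. Conclusions

We derived the leading effects of the coupling between the black-hole spin and the tides of the star for eccentric, precessing BHNS binaries of any mass ratio. The conservative part is the single EOB term (27). The radiative part consists of the moments (12) and (14), the reaction force generated by Eq. (28), and the secular evolution (20). These results extend the spin–tide radiation of [8] beyond circular aligned orbits, and the generic-orbit tidal radiation of [4,5] to a spinning black hole. At leading order, they answer the analytical question left open in [2].

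The results have clear limits. They are linear in the spin and assume adiabatic tides, so they do not describe mode excitation in close passages or tidal disruption. A spinning star would bring in further couplings, including rotational Love numbers. The tidal part of the tilt drift has no published counterpart, and only the tide-free test-mass limit of the drift was compared with the literature.

We have not implemented the new terms or compared them with NR, and we claim no improvement in mismatch or in the merger–ringdown model. Their effect on quasicircular phasing is small. Eccentric simulations with opposite black-hole spins would be the natural way to test them.

## Appendix A: Tidal fields and quadrupoles

In the triad $(\mathbf n,\boldsymbol\lambda,\mathbf z)$ we have $\partial_{ij}u=u^3\,{\rm diag}(2,-1,-1)$. In terms that already contain the spin we may use $\mathbf v=p\mathbf n+w\boldsymbol\lambda$, $\dot{\mathbf n}=uw\boldsymbol\lambda$ and $\dot{\mathbf a}=0$. Dividing each tensor by $u^4$, the components are as follows.

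| | $nn$ | $\lambda\lambda$ | $zz$ | $n\lambda$ | $nz$ | $\lambda z$ |
|---|---|---|---|---|---|---|
| $T$ | $-6a_n$ | $3a_n$ | $3a_n$ | $3a_\lambda$ | $3a_z$ | $0$ |
| $v\times T$ | $3wa_z$ | $0$ | $-3wa_z$ | $-\frac32pa_z$ | $\frac32(pa_\lambda+3wa_n)$ | $-\frac32wa_\lambda$ |
| $D(u^3R)$ | $-wa_z$ | $wa_z$ | $0$ | $-\frac32pa_z$ | $\frac12(3pa_\lambda+wa_n)$ | $-\frac12wa_\lambda$ |
| $15u^5O$ | $4wa_z$ | $-wa_z$ | $-3wa_z$ | $0$ | $4wa_n$ | $-wa_\lambda$ |

The only spin-independent component of $H_{ij}$ is $H_{nz}=6X_1wu^3$. Hence

$$G_{ij}G_{ij}=X_1^2(6u^6-36wa_zu^7),\qquad H_{ij}H_{ij}=X_1^2(72w^2u^6-144wa_zu^7).$$

The second line of Eq. (2) reduces to $\frac14\mu G_{ij}G_{ij}+\frac16\sigma H_{ij}H_{ij}$. Dropping the spin-independent 1PN term gives the expression used in Sec. III A.

Comparing components, we also obtain three identities:

$$\begin{aligned}v\times T&=D(u^3R)+15u^5O,\qquad r\times T=-3u^3R,\\(\mathbf a\times\mathbf v)_k\partial_{ijk}u&=-2D(u^3R_{ij})+15u^5O_{ij}.\end{aligned}\tag{A1}$$

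For $\ell=2$, Eqs. (7), (12) and (13) give

$$\begin{aligned}I_{ij}/\nu={}&r^{\langle i}r^{j\rangle}-\tfrac53X_2r^{\langle i}(\mathbf a\times\mathbf v)^{j\rangle}+\tfrac43X_2v^{\langle i}(\mathbf a\times\mathbf r)^{j\rangle}\\&+\tfrac13k\left[\partial_{ij}u+\tfrac12X_2(\mathbf a\times\mathbf v)_l\partial_{ijl}u-2(v\times T)_{ij}\right]-\tfrac{16}9X_1s\left[3\,v\times T-D(r\times T)\right]_{ij}.\end{aligned}$$

The sum of $r^{\langle i}(\mathbf a\times\mathbf v)^{j\rangle}$ and $v^{\langle i}(\mathbf a\times\mathbf r)^{j\rangle}$ is $D(r^2R_{ij})$, and their difference is $a^{\langle i}L^{j\rangle}$. Together with Eq. (A1), this proves the first line of Eq. (14).

The spin-independent part of $J_{ij}$ has three contributions, each proportional to $\nu r^{\langle i}L^{j\rangle}$:

- The two monopoles give the coefficient $X_{12}$.
- The induced current quadrupole gives $12su^5$.
- The mass quadrupole carries the momentum density $\frac12v_2^iM_{jk}\partial_{jk}\delta_2-\frac12\dot M_{ij}\partial_j\delta_2$. It contributes $-v_2\times M+\frac12y_2\times\dot M$, which gives $\frac32\kappa u^5$.

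Adding $J^{\rm spin}$ from Eq. (12) proves the second line of Eq. (14).

## Appendix B: Orbit integrals

### 1. Time derivatives

With $L=1$, the time derivative along the orbit is

$$D=-u^2p\,\partial_u+(u^3-u^2-3\kappa u^7+3\gamma_3u^4+8\gamma_8u^9)\,\partial_p+(u^2+\gamma_3u^3+\gamma_8u^8)\,\partial_\varphi .$$

We omit the phase factors and keep only the orders that are needed:

$$\begin{aligned}\dot A={}&2p/u+2i(1+\gamma_3u+\gamma_8u^6),\\
\ddot A={}&2p^2-2u^2-2u+4iup-6\kappa u^6+(8\gamma_8u^7-2\gamma_3u^2)(u-ip),\\
A^{(3)}={}&-2u^2p-8iu^3+24\kappa u^7(p-iu)+6\gamma_3u^4(p+iu-i)\\&+\gamma_8u^8\left[-24up+i(60p^2+36u^2+4u)\right]-18i\kappa\gamma_3u^9,\\
A^{(4)}={}&4u^3p^2+14u^5+2u^4+20iu^4p+\kappa u^8(-168p^2+72u^2-18u+240iup),\\
\ddot Q={}&u^5(12p^2-7u^2+3u-16iup)-\gamma_3u^7(17u+18ip),\\
Q^{(3)}={}&u^6p(-60p^2+105u^2-42u)+iu^7(120p^2-30u^2+22u)\\&+\gamma_3u^8\left[276up+i(150p^2-114u^2+24u)\right],\\
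\ddot P={}&2p^2+2u^2-2u-6\kappa u^6+6\gamma_3u^3+16\gamma_8u^8,\\
P^{(3)}={}&p(-2u^2+24\kappa u^7-6\gamma_3u^4-96\gamma_8u^9),\\
\ddot U={}&u^5(12p^2-3u^2+3u)-9\gamma_3u^8,\\
U^{(3)}={}&u^6p(-60p^2+45u^2-42u)+144\gamma_3u^9p,\\
\ddot C={}&-u^2-3\kappa u^7,\qquad C^{(3)}=2u^3p-iu^4+3\kappa u^8(7p-iu).\end{aligned}$$

For $N$, $V$ and $W$ the Kepler motion suffices:

$$\begin{aligned}D^2(u^ne^{im\varphi})={}&u^{n+2}\left[n(n+1)p^2-(n+m^2)u^2+nu-2im(n+1)up\right],\\
D^3(u^ne^{im\varphi})={}&u^{n+3}p\left[-n(n+1)(n+2)p^2+3(n+2)(n+m^2)u^2-n(3n+5)u\right]\\&+imu^{n+4}\left[3(n+1)(n+2)p^2-(3n+2+m^2)u^2+(3n+2)u\right].\end{aligned}$$

After integration by parts, the integrands of $(F,F')_n$ for $n=5,6,7$ are ${\rm Im}[\bar F^{(2)}F'^{(3)}]$, ${\rm Re}[\bar F^{(3)}F'^{(3)}]$ and ${\rm Im}[\bar F^{(3)}F'^{(4)}]$. One more derivative of $P$, $U$ and $Q$ gives

$$\begin{aligned}\Theta={}&8p^4+16u^2p^2+16up^2+8u^4+56u^3+16u^2+\kappa u^6(-912p^2+288u^2-24u)\\&+ku^5(2016p^4-4848u^2p^2+2152up^2+556u^4-548u^3+152u^2).\end{aligned}$$

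### 2. Integration rule

Each integrand has the form $u^2f$, with $f$ a polynomial in $u$ and $p^2$. We follow the contour method of Damour and Schäfer [21] and write $\oint u^2f\,dt=\oint u^2f\,dr/p$ on a complex contour enclosing both turning points. On this contour

$$p^2=2(E-\delta H)+2u-u^2,\qquad\delta H=-\tfrac12\kappa u^6+\gamma_3u^3+\gamma_8u^8 .$$

Since $p$ depends on $E$ and $\delta H$ only through their difference, Taylor expansion gives

$$\frac1{2\pi}\oint u^2f\,dt=\langle f\rangle-2\partial_\zeta\langle f\,\delta H\rangle+2\partial_\zeta^2\langle f\,\delta H^2\rangle+\dots\tag{B1}$$

The omitted terms are beyond our order. The brackets denote the average over the true anomaly $\eta$ of a Kepler orbit, on which $u=1+\sqrt\zeta\cos\eta$, $p=\sqrt\zeta\sin\eta$ and $u^2dt=d\eta$. They follow from

$$\langle u^n\rangle=\sum_i\binom n{2i}\binom{2i}i\frac{\zeta^i}{4^i},\qquad\langle u^np^{2j}\rangle=\frac{2j-1}{n+1}\left\langle u^{n+1}(u-1)p^{2j-2}\right\rangle .\tag{B2}$$

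For $j\ge1$ one also has $\partial_\zeta\langle u^np^{2j}\rangle=(j-\frac12)\langle u^np^{2j-2}\rangle$. Applying Eq. (B1) to $f=p^2/u^2$ gives the corrections to the Kepler action in Eq. (11).

As an example, consider the most involved entry, the $\kappa\gamma_3$ part of $(A,A)_6+\frac13(P,P)_6$. The relevant parts of $f$ are

$$\begin{aligned}f_0&=\tfrac{16}3u^2p^2+64u^4,&f_\kappa&=-128u^7p^2+384u^9,\\f_{\gamma_3}&=-16u^4p^2-96u^6+96u^5,&f_{\kappa\gamma_3}&=192u^9p^2-288u^{11}+576u^{10}.\end{aligned}$$

By Eq. (B1), the entry is

$$\langle f_{\kappa\gamma_3}\rangle+\partial_\zeta\langle u^6f_{\gamma_3}-2u^3f_\kappa\rangle-2\partial_\zeta^2\langle u^9f_0\rangle ,$$

and Eq. (B2) turns it into the polynomial in Table II. The other entries are obtained in the same way.

**Table II.** Orbit integrals at $L=1$, to the orders needed. Each row is multiplied by the factor shown. We write $[F]=(2\pi)^{-1}\oint F\,dt$.

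| Integral | Factor | Coefficients of $\zeta^0,\zeta^1,\zeta^2,\dots$ |
|---|---|---|
| $(A,A)_5$ | 1 | 32, 28 |
| | $\kappa$ | 652, 3918, 7755/2, 2645/4, 15/2 |
| | $-\gamma_3$ | 376, 460, 49 |
| | $-\gamma_8$ | 1816, 17180, 32589, 31345/2, 13085/8, 15 |
| | $-\kappa\gamma_3$ | 26080, 130958, 275709/2, 34475, 45815/32 |
| $(A,A)_6$ | 1 | 64, 194, 49/2 |
| | $\kappa$ | 1826, 16972, 61089/2, 26075/2, 63875/64 |
| $(P,P)_6$ | 1 | 0, 2, 1/2 |
| | $-\kappa$ | −2, 20, 399/2, 385/2, 1645/64 |
| $(A,A)_6+\frac13(P,P)_6$, spin terms | $-\gamma_3$ | 4048/3, 10904/3, 1222, 31 |
| | $-\gamma_8$ | 14608/3, 65288, 190932, 162806, 317205/8, 30891/16 |
| | $-\kappa\gamma_3$ | 282752/3, 702324, 1229676, 1251971/2, 84000, 55377/32 |
| $(A,A)_7$ | 1 | 128, 916, 654, 69/2 |
| | $\kappa$ | 4948, 67746, 203319, 357609/2, 1444275/32, 146475/64 |
| $(A,Q)_5$ | 1 | 32, 468, 915, 635/2, 165/16 |
| | $-\gamma_3$ | 1736, 15495, 54453/2, 11760, 32865/32, 735/128 |
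| $(A,Q)_6$ | 1 | 64, 1689, 13509/2, 12615/2, 41775/32, 3645/128 |
| $(P,U)_6$ | $-1$ | 0, 3, 99/2, 195/2, 1065/32, 135/128 |
| $(A,Q)_6+\frac13(P,U)_6$, spin terms | $-\gamma_3$ | 5296, 76788, 242532, 224931, 490455/8, 120267/32, 525/32 |
| $(A,Q)_7$ | 1 | 128, 5736, 40959, 77532, 343665/8, 95445/16, 12075/128 |
| $(A,N)_5$ | 1 | 32, 756, 2772, 2415, 945/2, 315/32 |
| $\frac53(A,N)_6+(P,V)_6$ | 1 | 320/3, 4180, 27045, 47285, 195825/8, 102375/32, 6125/128 |
| $(C,C)_5$ | 1 | 1, 3, 3/8 |
| | $\kappa$ | 57/2, 531/2, 3843/8, 6615/32, 4095/256 |
| $(C,C)_6$ | 1 | 1, 19/2, 69/8, 9/16 |
| | $\kappa$ | 41, 2493/4, 8577/4, 70413/32, 83475/128, 19845/512 |
| $(C,W)_5$ | 1 | 1, 81/2, 819/4, 1785/8, 6615/128, 315/256 |
| $(C,W)_6$ | 1 | 1, 87, 6849/8, 8001/4, 166005/128, 26145/128, 3675/1024 |
| $[u^3\Theta]$ | 1 | 80, 248, 47 |
| | $\kappa$ | 2048, 16966, 53907/2, 40075/4, 20965/32 |
| | $k$ | 160, 3426, 11319, 8820, 24465/16, 1785/64 |
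| $[u^8\Theta]$ | 1 | 80, 1428, 3797, 4495/2, 4245/16, 5/2 |

## Appendix C: Drift of the tilt

We differentiate $\cos\theta=\mathbf z\cdot\mathbf S/|\mathbf S|$ and use the balance of $\mathbf J$. To first order in the spin, and up to total derivatives,

$$\frac{d\cos\theta}{dt}=-\frac{\boldsymbol{\mathcal F}\cdot\mathbf a_\perp}{\nu L|\mathbf a|}+\frac{\mathbf z\cdot\dot{\mathbf S}_{\rm rr}}{|\mathbf S|}.\tag{C1}$$

The torque is divided by $|\mathbf S|$, so it is needed to second order in the spin. We write $a_+=a_\perp e^{i\psi}$. Averaging over the periastron direction is then the same as averaging over $\psi$.

### 1. In-plane flux

For two STF tensors,

$$m_i\epsilon_{ijk}B_{jl}B'_{kl}=\tfrac i2\left(B_1B_0'-B_0B_1'+\bar B_1B_2'-B_2\bar B_1'\right).\tag{C2}$$

The frame rotates according to $\dot{\mathbf m}=iga_+\mathbf z$ and $\dot{\mathbf z}=g\,\mathbf a\times\mathbf z$. It follows that

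$$(\dot B)_1=DB_1+\tfrac i2g\,(a_+B_0-a_-B_2).\tag{C3}$$

Applying this twice gives $(\ddot I)_1/\nu=a_+d_0+a_-d_2$, with

$$d_0=\ddot b_0+\tfrac i2\left[D(gY)+g\dot Y\right],\qquad d_2=\ddot b_2-\tfrac i2\left[D(gZ)+g\dot Z\right].$$

We apply Eq. (C3) once more and insert the result in Eq. (C2). Terms proportional to $a_-$ drop out of $\boldsymbol{\mathcal F}\cdot\mathbf a_\perp={\rm Re}(a_-\,\mathbf m\cdot\boldsymbol{\mathcal F})$ in the average over $\psi$. Up to a total derivative, the mass quadrupole contributes

$$\tfrac25\nu^2a_\perp^2\,{\rm Re}\left[i\,d_0Y^{(3)}+i\,\bar d_2Z^{(3)}+\tfrac14g\left(\ddot Y^2+|\ddot Z|^2\right)\right].$$

After one more integration by parts, the terms in the bracket that contain $g$ combine into $g\Theta/4$. By Eq. (17), the remaining terms integrate to $2\pi$ times

$$\tfrac1{24}(X_2P+2\alpha U,\,Y)_6+\tfrac1{24}(X_2A+2\alpha Q,\,Z)_6-\tfrac5{12}\beta(A,N)_5 .$$

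Through Eq. (C1), these give the first four terms of Eq. (25).

The current-quadrupole flux is already of order $c^{-2}$, so the frame rotation can be ignored in it. Using Eqs. (17) and (C2), its contribution to $\oint\boldsymbol{\mathcal F}\cdot\mathbf a_\perp dt$ is

$$2\pi\nu^2a_\perp^2\,\tfrac{16}{45}\left[\tfrac34(K,C)_5+6s(K,W)_5\right]=2\pi\nu^2a_\perp^2\,\tfrac4{15}\mathcal K_5 .$$

This gives the fifth term of Eq. (25).

### 2. Torque on the spin

The torque along $\mathbf z$ is minus the $\psi$ derivative of the energy of coupling to the reaction field, taken at fixed field. If the field does not depend on the spin, this is a total derivative in $\psi$ and averages to zero. The same holds for the torque on the spin-induced quadrupole and for conservative torques quadratic in the spin.

At the order needed, $c^{-7}$, the only spin-dependent field that acts on the spin is Eq. (6), because $J_{ij}$ contains the spin at order $c^0$. Its coupling energy is $4\int\boldsymbol\Sigma\cdot\mathbf V^{\rm reac}d^3x=\frac{16}{45}J_{ij}J^{(5)}_{ij}$. Therefore

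$$\mathbf z\cdot\dot{\mathbf S}_{\rm rr}=-\tfrac{16}{45}\,(\partial_\psi J_{ij})\,J^{(5)}_{ij}.$$

For point masses this is the self-spin torque discussed in [15,16]. Let $F=\frac32C-3sW$ and $F'=\frac32C-18sW$. Equations (15) and (17) give, after averaging over $\psi$,

$$\frac1{2\pi}\oint\mathbf z\cdot\dot{\mathbf S}_{\rm rr}\,dt=-\tfrac{16}{45}\nu^2a_\perp^2\left[\tfrac12(F,F)_5-\tfrac1{12}(F',F')_5\right]=-\tfrac13\nu^2a_\perp^2(C,C)_5 .$$

The terms linear in $s$ cancel. Dividing by $|\mathbf S|=X_1|\mathbf a|$ gives the last term of Eq. (25).
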